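# Pattern formation in weakly damped Faraday waves between two fluids

Claude

*Autonomous unpublished manuscript*

## Abstract

We study pattern selection in Faraday waves at low viscosity, without the usual assumption that the fluid above the surface is passive. Standing wave amplitude equations are derived from the two-fluid Navier–Stokes equations for layers of any depth, with no quasi-potential approximation. In contrast with free surface theories, the cubic coefficients do not vanish with the damping. They tend to finite limits, obtained here in closed form, that are set by the steady streaming of the interfacial boundary layers. We then minimize the Lyapunov function over all numbers, directions and amplitudes of waves. At small viscosity the square pattern is the unique minimizer, for any density ratio, viscosity ratio and depths, and for gravity as well as capillary-gravity waves. The only exception is a narrow window around the second-harmonic resonance. For deep layers we find the asymptotically sharp width of this window. On entering it, squares give way to two perpendicular fans of waves, whose number diverges as the viscosity vanishes.

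## 1. Introduction

A vertically vibrated fluid surface becomes unstable to standing waves whose symmetry is decided by nonlinear interactions. Following Milner (1991) and Miles (1993), Zhang & Viñals (1997) calculated these interactions for a deep fluid of low viscosity. They used a quasi-potential model that omits nonlinear viscous terms. Their cubic coefficients are proportional to the damping away from resonance, and their dependence on angle is shaped by resonant triads. They predicted squares for capillary waves, and a sequence of hexagons and quasipatterns near the second-harmonic resonance.

Chen & Viñals (1997, 1999) removed the quasi-potential approximation by a computer-aided expansion of the Navier–Stokes equations. They confirmed this sequence and found stripes for gravity waves. Skeldon & Guidoboni (2007) extended the calculation to two-frequency forcing.

These theories share two restrictions. They ignore the motion of the upper fluid, and they compare a list of candidate patterns. We remove both in the limit of weak damping. The first is a singular approximation: for any nonzero density of the upper fluid, a different mechanism saturates the waves once the viscosities are small enough.

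The equations are given in §2. In §3 we obtain the cubic coefficients, (3.16)–(3.18), and carry out the unrestricted minimization. As in the work just cited, the derivation is a formal asymptotic expansion, first in the distance from threshold and then in the viscosity. We estimate the order of every discarded term, but we do not prove convergence to solutions of the Navier–Stokes equations. Given these estimates, the minimization is exact.

Several ingredients are known. Interfacial boundary layer damping goes back to Harrison (1908), and the two-fluid Faraday threshold to Kumar & Tuckerman (1994). Hill (2002) treated weakly viscous interfacial Faraday waves in a basin, and Périnet, Juric & Tuckerman (2009) simulated two-fluid patterns. Dore (1970, 1973, 1976) found that interfacial waves drive unusually strong streaming. Vega, Knobloch & Martel (2001) coupled streaming to Faraday waves on a free surface. To our knowledge, the feedback of interfacial streaming on the cubic coefficients, and the selection that results, have not been calculated before.

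## 2. Equations for two weakly viscous fluids

### 2.1. Weak form

A fluid of density $\rho_1$ and dynamic viscosity $\mu_1$ fills $-d_1<z<h(x,y,t)$. A second fluid, with $0<\rho_2<\rho_1$ and viscosity $\mu_2$, fills $h<z<d_2$. The layers are laterally unbounded, there is no slip at the walls, and either depth may be infinite.

The unit of time is $2/\Omega$, where $\Omega$ is the driving frequency. The unit of length is the inverse wavenumber of the inviscid wave of frequency $\Omega/2$. The inviscid dispersion relation is

$$\omega^2(k)=\frac{G_0+\Gamma_0k^2}{m(k)},\qquad m(k)=\frac{\rho_1\coth kd_1+\rho_2\coth kd_2}{k},\tag{2.1}$$

where $G_0$ is gravity times $\rho_1-\rho_2$, and $\Gamma_0$ is the interfacial tension. We choose the unit of density so that $m(1)=1$. Then $G_0+\Gamma_0=1$. Vibration replaces $G_0$ by $G(t)=G_0+4f\sin2t$.

Weak damping means that $\mu_1$ and $\mu_2$ are fixed multiples of $\delta^2$, and $\delta\to0$ with densities and depths fixed. Estimates are uniform in $\Gamma_0\ge0$, provided $G_0$ stays bounded away from zero.

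Let $\langle\cdot\rangle$ be the average over the horizontal plane and over the period $2\pi$. The Navier–Stokes equations and the stress conditions at the interface are equivalent to

$$\Big\langle\int\Big[\rho\,\frac{D\mathbf u}{Dt}\cdot\mathbf v+2\mu\,e(\mathbf u):e(\mathbf v)\Big]dz+(G(t)h+\Gamma_0\kappa)\,\mathbf v\cdot\mathbf N\Big\rangle=0\tag{2.2}$$

for all continuous, solenoidal, time-periodic $\mathbf v$ that vanish at the walls. Here $e$ is the rate of strain, $\kappa$ is the curvature and $\mathbf N=(-\nabla h,1)$.

### 2.2. Separation of the mean flow

We use the displacement variables of Frieman & Rotenberg (1960) and Andrews & McIntyre (1978). A periodic map $\mathbf X=\mathbf x+\boldsymbol\xi(\mathbf x,t)$ takes the flat layers to the actual ones, and

$$\mathbf u(\mathbf X,t)=(\partial_t+\mathbf U\cdot\nabla)\mathbf X=\partial_t\boldsymbol\xi+F\mathbf U,\qquad F=I+\nabla\boldsymbol\xi .\tag{2.3}$$

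The streaming velocity $\mathbf U(\mathbf x)$ is steady, continuous and tangent to $z=0$. Both $\mathbf U$ and $\boldsymbol\xi$ vanish at the walls. Incompressibility holds if $J=\det F$ is independent of time and $\nabla\cdot(J\mathbf U)=0$. Since $J-1$ is quadratic in the wave amplitude, $\mathbf U$ is solenoidal to the order needed.

We write $(\nabla\mathbf V)_{ij}=\partial_jV_i$. The gradient of $F\mathbf V$ with respect to $\mathbf X$ is $\nabla\mathbf V+M(\mathbf V,\boldsymbol\xi)+O(\xi^2)$, where

$$M(\mathbf V,\boldsymbol\xi)=(\mathbf V\cdot\nabla)\nabla\boldsymbol\xi+\nabla\boldsymbol\xi\,\nabla\mathbf V-\nabla\mathbf V\,\nabla\boldsymbol\xi .\tag{2.4}$$

### 2.3. Orders of magnitude

Call a field *layered* if it is the sum of an outer part, smooth in each fluid, and Stokes layers of thickness $O(\delta)$ at the interface and walls. Within a Stokes layer each $z$-derivative costs a factor $\delta^{-1}$.

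By Cramer's rule, each component of a gradient with respect to $\mathbf X$ is $J^{-1}$ times a Jacobian $\partial(v_i,X_j,X_k)/\partial(x,y,z)$. Every term of this Jacobian contains exactly one $z$-derivative. For layered fields of unit size, such gradients are therefore $O(\delta^{-1})$ at every order in the amplitude. The viscous term in (2.2) is then $O(\delta^2\cdot\delta^{-2}\cdot\delta)=O(\delta)$. We shall see that $\mathbf U$ escapes this estimate because it is of size $\delta^{-1}$.

## 3. Weakly nonlinear analysis

With $\varepsilon=(f-f_c)/f_c$ and $T=\varepsilon t$, we expand

$$\boldsymbol\xi=\varepsilon^{1/2}\boldsymbol\xi_1+\varepsilon\boldsymbol\xi_2+\varepsilon^{3/2}\boldsymbol\xi_3+\cdots,$$

and replace $\mathbf U$ by $\varepsilon\mathbf U$. A subscript $h$ denotes horizontal components.

### 3.1. Solutions of the linearized equations

To leading order in $\delta$ the neutral solution has

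$$h_1=\psi\cos t,\qquad \psi=\sum_{j=1}^N\big(A_je^{i\mathbf k_j\cdot\mathbf x}+\text{c.c.}\big),\qquad|\mathbf k_j|=1 .\tag{3.1}$$

Outside the Stokes layers, $\boldsymbol\xi_1$ is $\nabla[\psi\cosh(z+d_1)/\sinh d_1]\cos t$ below the interface and $-\nabla[\psi\cosh(z-d_2)/\sinh d_2]\cos t$ above it. These fields slip past each other by $S\nabla\psi\cos t$, where $S=\coth d_1+\coth d_2$.

Continuity of displacement and shear stress fixes the shear $\mathbf s=\partial_z\boldsymbol\xi_{1h}$ in the interfacial layers:

$$\mathbf s=\varphi(z,t)\nabla\psi,\qquad\varphi=\mathrm{Re}(\hat\varphi e^{it}),\qquad\mu\hat\varphi=-\sqrt i\,ZS\,e^{-\lambda|z|}.\tag{3.2}$$

Here $\lambda=(i\rho/\mu)^{1/2}$ in each fluid, and $1/Z=(\rho_1\mu_1)^{-1/2}+(\rho_2\mu_2)^{-1/2}$. The interfacial and total damping rates are

$$\gamma_I=\frac{ZS^2}{2\sqrt2},\qquad\gamma=\gamma_I+\sum_{j=1,2}\frac{(\rho_j\mu_j)^{1/2}}{2\sqrt2\,\sinh^2d_j},\tag{3.3}$$

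both of order $\delta$. Let an overbar denote the time average. From (3.2), $\overline{\varphi\,\partial_t\varphi}=0$ and $\overline{\partial_t\varphi\,\partial_z\varphi}=-\frac12\,\mathrm{sgn}(z)\,\mathrm{Im}\lambda\,|\hat\varphi|^2$. Integration gives

$$\int\mu\hat\varphi^2dz=(1+i)\gamma_I,\qquad-\int\mu z\,\overline{\partial_t\varphi\,\partial_z\varphi}\,dz=\frac{\gamma_I}2.\tag{3.4}$$

For $k$ near 1, the coefficient $\hat h$ of $e^{it}$ obeys

$$\big[G_0+\Gamma_0k^2-m(k)+2(i-1)\gamma\big]\hat h=2if\hat h^*+O(\delta^2).$$

Minimizing $f$ over $k$ gives $k_c=1+O(\delta)$ and $f_c=\gamma+O(\delta^2)$. The real part of the bracket is then $O(\delta^2)$, so $\hat h$ is real up to $O(\delta)$. Thus (3.1) and (3.2) hold with relative error $O(\delta)$, higher harmonics included.

The forcing is invariant under $t\to-\pi/2-t$, and this reflection turns the linear problem into its adjoint. The adjoint neutral solution is therefore exactly

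$$\boldsymbol\zeta(\mathbf x,t)=\boldsymbol\xi_1(\mathbf x,-\pi/2-t).\tag{3.5}$$

Its outer part equals that of $\partial_t\boldsymbol\xi_1$ up to $O(\delta)$.

### 3.2. Solutions at second order

The second-order fields have wavevectors $\mathbf K=\mathbf k_j\pm\mathbf k_l$. With $c=\cos\theta=\mathbf k_j\cdot\mathbf k_l$, their wavenumbers are $K_\pm=(2\pm2c)^{1/2}$.

**Streaming.** In (2.2) take $\mathbf v=F\mathbf V/J$, with $\mathbf V$ steady, solenoidal and tangent to $z=0$. Then $\mathbf v\cdot\mathbf N=0$. The inertial term is $-\frac12\langle\int\rho\,\mathbf V\cdot\nabla|\partial_t\boldsymbol\xi_1|^2dz\rangle$, which vanishes. What remains is the Stokes problem

$$\Big\langle\int2\mu\,e(\mathbf U):e(\mathbf V)\,dz\Big\rangle=-\mathcal N(\mathbf V),\tag{3.6}$$

$$\mathcal N(\mathbf V)=\Big\langle\int2\mu\big[e(\partial_t\boldsymbol\xi_1):M(\mathbf V,\boldsymbol\xi_1)-(\nabla\partial_t\boldsymbol\xi_1\,\nabla\boldsymbol\xi_1):e(\mathbf V)\big]dz\Big\rangle .$$

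Reflection in the vertical plane through $\mathbf K$ shows that each Fourier component of $\mathbf U_h$ is parallel to $\mathbf K$. The component with $\mathbf K=0$ vanishes. We restrict $\mathbf V$ in the same way.

In the interfacial layers $\nabla\boldsymbol\xi_1=\mathbf s\otimes\hat{\mathbf z}+O(1)$, and $(\mathbf s\otimes\hat{\mathbf z})^2=0$. Let $\mathbf y$ be a layered field with horizontal shear $\mathbf s'$. By (2.4), the terms of order $\delta^{-2}$ in $2e(\mathbf y):M(\mathbf V,\boldsymbol\xi_1)$ are

$$\mathbf s'\cdot(\mathbf V\cdot\nabla)\mathbf s-(\nabla\cdot\mathbf V_h)\,\mathbf s'\cdot\mathbf s-\mathbf s'\cdot(\mathbf s\cdot\nabla)\mathbf V_h .\tag{3.7}$$

Put $\mathbf s'=\partial_t\mathbf s$. Since $\overline{\varphi\,\partial_t\varphi}=0$, only the vertical advection survives the time average. With $V_z\simeq-z\nabla\cdot\mathbf V_h$ and (3.4), we obtain

$$\mathcal N(\mathbf V)=-\langle\boldsymbol\tau\cdot\mathbf V\rangle_{z=0}+\mathcal N'(\mathbf V),\qquad\boldsymbol\tau=\frac{\gamma_I}2\nabla|\nabla\psi|^2 .\tag{3.8}$$

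The remainder satisfies two bounds:

$$|\mathcal N'(\mathbf V)|\le C\delta^2\|\nabla\mathbf V\|_\infty,\qquad|\mathcal N'(\mathbf V)|\le C\delta^{3/2}\|\nabla\mathbf V\|_2 .\tag{3.9}$$

To see this, note that each omitted term is of one of four kinds:

- It lies outside the layers, and carries the factor $\mu=O(\delta^2)$.
- It lies in a layer and has at most one factor $\delta^{-1}$. This includes the $O(\delta)$ corrections to $\boldsymbol\xi_1$.
- It lies in a wall layer, where $\mathbf V_h$ vanishes linearly and $V_z$ quadratically.
- It comes from replacing $\mathbf V_h(z)$ by $\mathbf V_h(0)$.

Each kind obeys the first bound directly. The second follows from the Cauchy–Schwarz inequality across a layer of thickness $\delta$. The bounds are uniform as $K\to0$, because $\mathbf V_h$ appears undifferentiated only in $\mathbf V_h\cdot\nabla$, and $\mathbf k_j\cdot\hat{\mathbf K}=\pm K/2$.

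Let $\mathbf U_0$ be the Stokes flow driven by the interfacial stress $\boldsymbol\tau$ alone. At $z=0$ its Fourier components are $\boldsymbol\tau_{\mathbf K}/Y(K)$, where

$$Y(K)=\min_p\int\mu\,(p''^2+2K^2p'^2+K^4p^2)\,dz=\sum_{j=1,2}\mu_jK\,\frac{\sinh2Kd_j-2Kd_j}{\sinh^2Kd_j-K^2d_j^2}.\tag{3.10}$$

The minimum is over stream function profiles with $p(0)=0$, $p'(0)=1$, and $p=p'=0$ at the walls. Since $\boldsymbol\tau=O(\delta)$ and $\mu=O(\delta^2)$, we have $\|\nabla\mathbf U_0\|_\infty=O(\delta^{-1})$. By (3.6) and (3.9), the correction $\mathbf U'=\mathbf U-\mathbf U_0$ has $\|\nabla\mathbf U'\|_2=O(\delta^{-1/2})$.

We define

$$R(K)=K^2/Y(K).\tag{3.11}$$

The variational form shows that $Y$ increases with $K$. After rescaling $z$ by $K$, it also shows that $Y/K$ does not increase, since a profile can be extended by zero into a deeper layer. Hence *$R$ increases and $R/K^2$ decreases with $K$.*

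**Displacement.** The oscillating part of $\boldsymbol\xi_2$ solves the linearized equations with forcing at even frequencies. In the layers the horizontal forcing is $O(1)$. The vertical forcing and the source in the volume constraint are $O(\delta^{-1})$, and are balanced by a pressure and a vertical displacement of order one. Thus $\boldsymbol\xi_2$ is the inviscid solution together with Stokes layers of comparable size.

The mean part of $\boldsymbol\xi_2$ only has to reproduce the static deflection of the interface. We take it vertical, and such that $J$ is smooth. The stress due to $\mathbf U$ changes this deflection by $O(\delta)$.

Because $k^2m(k)$ increases, (2.1) gives

$$\omega^2(\sqrt2)\le2(1+\Gamma_0)<4,\qquad\omega^2(2)\le4(1+3\Gamma_0)<16 .$$

So only frequency 2 can resonate, and only for $K>\sqrt2$. Let $D(K)=\omega^2(K)-4$, and let $B$ be the amplitude of $h_2$ at frequency 2. Then $B=O(1/(|D|+\delta))$, and $\boldsymbol\xi_2$ is a layered field of size $\Lambda=1+|B|$. When $B$ is large, $\boldsymbol\xi_2$ is $B$ times a free wave plus $O(1)$, and its dissipation is of order $\delta|B|^2$.

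### 3.3. Standing wave amplitude equations

Translation, rotation and reflection symmetry give the solvability conditions at order $\varepsilon^{3/2}$ the form

$$\frac{dA_j}{dT}=\Big[\gamma-g_0|A_j|^2-\sum_{l\ne j}g(\theta_{jl})|A_l|^2\Big]A_j,\tag{3.12}$$

with real coefficients and $g(\theta)=g(\pi-\theta)$. To find the coefficients, take in (2.2) any admissible $\mathbf v$ that equals $\boldsymbol\zeta$ at lowest order. The result is $\langle\psi\,\partial_T\psi\rangle=\gamma\langle\psi^2\rangle-\mathcal C$, with relative errors $O(\delta)$ in the two linear terms. The sum $\mathcal C$ of the nonlinear terms is thus

$$\mathcal C=2g_0\sum_j|A_j|^4+4\sum_{j<l}g(\theta_{jl})|A_jA_l|^2 .\tag{3.13}$$

The higher-order parts of $\mathbf v$ do not affect $\mathcal C$, because the lower-order equations hold. The solenoidal part of $\boldsymbol\xi_3$ does not affect it either, because $\boldsymbol\zeta$ solves the adjoint problem. We may therefore take $\boldsymbol\xi_3$ to be any layered field of size $\Lambda$ that satisfies the volume constraint.

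We choose $\mathbf v$ so that the inviscid terms cancel. The field $\boldsymbol\zeta-\partial_t\boldsymbol\xi_1$ is solenoidal, and its outer part and vertical component are $O(\delta)$. Write it as $\mathbf b'+\mathbf b''$, where $\mathbf b''=O(\delta)$ is smooth and solenoidal and $\mathbf b'$ is tangent to $z=0$. Set

$$\mathbf v=\varepsilon^{-1/2}\partial_t\boldsymbol\xi+\mathbf b,\qquad\mathbf b=F\mathbf b'/J+\mathbf b''(\mathbf X).$$

Since $b'_z=O(\delta)$, the field $\mathbf b$ is layered. It carries a factor $\delta$ outside the layers, and so does $\mathbf b\cdot\mathbf N$.

**Terms without $\mathbf U$.** There are four groups.

1. Inertia, constant gravity and tension, tested against $\partial_t\boldsymbol\xi$, give the time derivative of the energy. Its average is zero.
2. The same forces tested against $\mathbf b$ give $O(\delta\Lambda)$.
3. The forcing carries the factor $f_c=O(\delta)$. Its only term quadratic in $\boldsymbol\xi_2$ is proportional to $\langle\sin2t\;h_2\,\partial_th_2\rangle$. This couples different harmonics, at most one of which is large. The forcing therefore gives $O(\delta\Lambda)$.
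4. By §2.3, the viscous terms give $O(\delta\Lambda)$, apart from the one term quadratic in $\boldsymbol\xi_2$. That term is the dissipation $\langle\int2\mu\,e(\partial_t\boldsymbol\xi_2):e(\partial_t\boldsymbol\xi_2)\,dz\rangle$.

Let $n_0\ge0$ be the contribution of this dissipation to $g_0$ from $K=2$. Let $n(\theta)\ge0$ be its contribution to $g(\theta)$ from $K_\pm$. By §3.2,

$$n(\theta)\le C\delta\sum_\pm\big(|D(K_\pm)|+\delta\big)^{-2},\qquad\delta\Lambda\le C\big(\delta+\sqrt{\delta n}\big),\tag{3.14}$$

and likewise for $n_0$.

**Terms with $\mathbf U$.** These are

$$\mathcal C_U=\Big\langle\int\big\{2\rho\,\boldsymbol\zeta\cdot(\mathbf U\cdot\nabla)\partial_t\boldsymbol\xi_1+2\mu\big[e(\boldsymbol\zeta):M(\mathbf U,\boldsymbol\xi_1)+e(\mathbf U):\Pi\big]\big\}dz\Big\rangle .$$

Here $\Pi$ is the time average of the first correction to the gradient of $\mathbf v$. It contains at most one factor $\delta^{-1}$, and $\partial_t\boldsymbol\xi_2$ does not contribute to it.

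The inertial term appears to be the largest, but it vanishes exactly. For periodic functions $a_1$ and $a_2$, the averages of $a_1(-\pi/2-t)\,a_2(t)$ and of $a_1(-\pi/2-t)\,\dot a_2(t)$ are both symmetric in $a_1$ and $a_2$. By (3.5) the inertial integrand is therefore $\rho\,\mathbf U\cdot\nabla\overline{\boldsymbol\zeta\cdot\partial_t\boldsymbol\xi_1}$, which integrates to zero in each fluid.

For the viscous term we use (3.7) with $\mathbf s'(t)=\mathbf s(-\pi/2-t)$. The first term of (3.7) integrates to zero by the same symmetry. For the other two, the time average of $\varphi(t)\varphi(-\pi/2-t)$ is $\frac12\mathrm{Im}\,\hat\varphi^2$. By (3.4), $\mathcal C_U=\mathcal B(\mathbf U)+\mathcal B'(\mathbf U)$ with

$$\mathcal B(\mathbf U)=-\frac{\gamma_I}2\big\langle(\nabla\cdot\mathbf U_h)|\nabla\psi|^2+\nabla\psi\cdot(\nabla\psi\cdot\nabla)\mathbf U_h\big\rangle_{z=0}.\tag{3.15}$$

The remainder $\mathcal B'$ consists of terms of the four kinds listed after (3.9), and obeys the same bounds.

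The first bound gives $\mathcal B'(\mathbf U_0)=O(\delta)$, and the second gives $\mathcal B'(\mathbf U')=O(\delta)$. To estimate $\mathcal B(\mathbf U')$, let $\mathbf V^*$ be the Stokes flow driven by the functional $\mathcal B$. This is a surface stress of order $\delta$, so $\|\nabla\mathbf V^*\|_\infty=O(\delta^{-1})$. By reciprocity, $\mathcal B(\mathbf U')=-\mathcal N'(\mathbf V^*)=O(\delta)$. Hence $\mathcal C_U=\mathcal B(\mathbf U_0)+O(\delta)$.

Let $P_{\mathbf K}$ and $P^\parallel_{\mathbf K}$ be the Fourier coefficients of $|\nabla\psi|^2$ and $(\hat{\mathbf K}\cdot\nabla\psi)^2$. At $z=0$ we have $(\nabla\cdot\mathbf U_{0h})_{\mathbf K}=-\frac12\gamma_IR(K)P_{\mathbf K}$, so

$$\mathcal B(\mathbf U_0)=\frac{\gamma_I^2}4\sum_{\mathbf K}R(K)\,P_{\mathbf K}\big(P_{\mathbf K}+P^\parallel_{\mathbf K}\big)^* .$$

For $\mathbf K=2\mathbf k_j$, both coefficients equal $-A_j^2$. For $\mathbf K=\mathbf k_j+\mathbf k_l$, they are $P=-2cA_jA_l$ and $P^\parallel=-(1+c)A_jA_l$. For $\mathbf k_j-\mathbf k_l$, replace $c$ by $-c$ and $A_l$ by $A_l^*$. Comparison with (3.13) gives our main formula:

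$$g_0=g_0^s+n_0+O\big(\delta+\sqrt{\delta n_0}\big),\qquad g(\theta)=g^s(\theta)+n(\theta)+O\big(\delta+\sqrt{\delta n(\theta)}\big),\tag{3.16}$$

uniformly in $\theta$, where

$$\boxed{\;g_0^s=\frac{\gamma_I^2}2R(2),\qquad g^s(\theta)=\frac{\gamma_I^2}4\,c\,\big[(1+3c)R(K_+)-(1-3c)R(K_-)\big].\;}\tag{3.17}$$

We write $\hat g=g^s/g_0^s$. For two deep layers $R=K/[2(\mu_1+\mu_2)]$ and $\gamma_I=\sqrt2Z$, so

$$g_0^s=\frac{Z^2}{\mu_1+\mu_2},\qquad\hat g=\frac c4\Big[(1+3c)\sqrt{2+2c}-(1-3c)\sqrt{2-2c}\Big].\tag{3.18}$$

We make three comments on these coefficients.

(i) Both $\gamma_I^2$ and $1/R$ are proportional to $\delta^2$, so (3.17) is independent of $\delta$. It is also independent of $\Gamma_0$. Away from resonance $n=O(\delta)$, and (3.17) is the limit of the cubic coefficients at zero viscosity.

(ii) The stress $\boldsymbol\tau$ is half the gradient of the local interfacial dissipation $\gamma_I|\nabla\psi|^2$. The classical mean wall stress beneath a standing Stokes layer obeys the same relation (Schlichting 1932). A wall absorbs this stress, whereas an interface transmits it to the bulk. The interface then converges on the regions of greatest slip, and by (3.15) this raises the damping.

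(iii) At saturation the streaming Reynolds number is of order $\varepsilon/\delta^2$. The expansion therefore requires $\varepsilon\ll\delta^2$.

### 3.4. Pattern selection near onset

By a pattern we mean any finite set of directions $\theta_j$, distinct modulo $\pi$, with nonzero amplitudes. Let $I=\sum|A_j|^2$ and $w_j=|A_j|^2/I$. Equation (3.12) has the Lyapunov function

$$\mathcal F=-\gamma I+\tfrac12QI^2,\qquad Q=g_0\sum_jw_j^2+\sum_{j\ne l}g(\theta_{jl})w_jw_l .$$

For $Q>0$, the minimum over $I$ is $-\gamma^2/2Q$. The selected pattern is thus the one with the least $Q$. For deep layers away from resonance, (3.18) gives $Q/g_0^s\to1$, $0.5$, $0.74$ and $0.84$ for stripes, squares, hexagons and eightfold patterns. We now compare all patterns.

**A lower bound on $\hat g$.** Take $c\ge0$, and set $y_\pm=(1\pm c)/2$ and $r_\pm=R(K_\pm)/R(2)$. Then

$$\hat g=\tfrac12c\,\big[(1+3c)r_+-(1-3c)r_-\big].$$

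The monotonicity properties stated after (3.11) give $r_+\ge r_-$ and $r_\pm\ge y_\pm$. Since $y_++y_-=1$, at all depths

$$\hat g=\tfrac12c\,\big[(r_+-r_-)+3c(r_++r_-)\big]\ge\tfrac32c^2 .\tag{3.19}$$

For deep layers $r_\pm=y_\pm+E(y_\pm)$, where $E(y)=\sqrt y-y$. This function is concave and $E(1)=0$, so $E(y_+)\ge E(y_-)(1-c)/(1+c)$. Substitution gives

$$\hat g-2c^2\ge\frac{2c^2E(y_-)}{1+c}>0\qquad(0<c<1).\tag{3.20}$$

Thus $\hat g\ge\alpha c^2$, with $\alpha=3/2$ in general and $\alpha=2$ for deep layers.

**Transfer to $g$.** Since $n\ge0$ and $C\sqrt{\delta n}\le n+C^2\delta/4$, (3.16) gives $g\ge g^s-C\delta$ at every angle. Triad resonances therefore cannot spoil the lower bound.

Near $c=0$ there is no resonance, because $\omega(\sqrt2)<2$. The vertical profiles in §§3.2–3.3 then depend smoothly on $c$, and differentiation in $c$ does not change their orders in $\delta$. Hence $g-g^s$ is an even function of $c$ that is $O(\delta)$ together with its derivatives. With $g_\perp=g(\pi/2)=O(\delta)$, the two estimates combine to give

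$$g(\theta)-g_\perp\ge(\alpha g_0^s-C\delta)\,c^2\qquad\text{for all }\theta.\tag{3.21}$$

**Minimization.** Let $W=\sum w_je^{2i\theta_j}$. We use the identity $\sum_{j,l}c_{jl}^2w_jw_l=(1+|W|^2)/2$, which is the planar case of the bound of Welch (1974). It gives

$$Q=\frac{g_0+g_\perp}2+\frac{g_0-g_\perp}2|W|^2+\sum_{j\ne l}\big[g(\theta_{jl})-g_\perp-(g_0-g_\perp)c_{jl}^2\big]w_jw_l .\tag{3.22}$$

Define $q$ by $g_0=(1+q)g_0^s$. Suppose that

$$q\le\alpha-1-\beta\tag{3.23}$$

for some fixed $\beta>0$. For small $\delta$, (3.21) then makes each bracket in (3.22) positive unless $c_{jl}=0$. Also $g_0>|g_\perp|$, by (3.16). Therefore $Q\ge(g_0+g_\perp)/2>0$. Equality requires all pairs of directions to be perpendicular and $W=0$, which means two perpendicular waves of equal amplitude.

By (3.14) and (3.16), $q=O(\delta)$ unless $D(2)=0$. That equation defines the second-harmonic resonance, $\Gamma_0=\Gamma_W\equiv[4m(2)-1]/3$. We have shown the following.

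*For any densities $\rho_1>\rho_2>0$, any viscosity ratio, any depths, and any $\Gamma_0\ne\Gamma_W$ in $[0,1)$, the bifurcation is supercritical when the viscosities are small enough. Up to rotation and translation, the square pattern is then the unique global minimizer of $\mathcal F$ among all patterns.*

The same estimates show that the conclusion holds uniformly for $|\Gamma_0-\Gamma_W|\ge C\delta^{1/2}$, with $C$ large enough.

### 3.5. The second-harmonic resonance

For two deep layers, $\rho_1+\rho_2=1$ and $\Gamma_W=1/3$. The first two terms in the expansion of the Dirichlet–Neumann operator (Craig & Sulem 1993), applied in each fluid, give the inviscid kinetic energy density

$$\tfrac12h_t\hat{\mathcal D}^{-1}h_t+\tfrac12(\rho_1-\rho_2)\,h\big(h_t^2-|\nabla\hat{\mathcal D}^{-1}h_t|^2\big),\qquad\hat{\mathcal D}=\sqrt{-\nabla^2}.$$

For $h=\eta_1\cos x+\eta_2\cos2x$, its average is $\dot\eta_1^2/4+\dot\eta_2^2/8+(\rho_1-\rho_2)\eta_2\dot\eta_1^2/4$. Lagrange's equation for $\eta_2$ is

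$$\ddot\eta_2+(4+D)\eta_2=(\rho_1-\rho_2)\dot\eta_1^2,\qquad D=D(2)=6\Gamma_0-2 .$$

With $\eta_1=2A\cos t$, the second harmonic has amplitude $2(\rho_1-\rho_2)A^2/|D|$ and energy $2(\rho_1-\rho_2)^2A^4/D^2$. Interfacial damping in deep layers is proportional to $k\omega^{1/2}$, so this harmonic has damping rate $2\sqrt2\gamma=4Z$. Its dissipation is $8Z$ times its energy, and equals $2n_0A^4$. Hence $n_0=8Z(\rho_1-\rho_2)^2/D^2$ to leading order. Viscosity changes $D$ only by a complex amount of order $\delta$. For $|D|\gg\delta$ it follows that

$$q=\frac{\Delta^2}{(\Gamma_0-1/3)^2}\,(1+o(1))+o(1),\qquad\Delta=\frac{\rho_1-\rho_2}3\sqrt{\frac{2(\mu_1+\mu_2)}Z},\tag{3.24}$$

while $q\to\infty$ for $|D|\ll\delta^{1/2}$. The width $\Delta$ is of order $\delta^{1/2}$.

Fix $0<\beta<1/2$. If $|\Gamma_0-1/3|\ge(1+\beta)\Delta$, then $q$ stays below 1 by a fixed margin. Condition (3.23) holds with $\alpha=2$, and squares are selected.

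Now let $|\Gamma_0-1/3|\le(1-\beta)\Delta$, so that $q\ge1+\beta$ for small $\delta$. From $g\ge g^s-C\delta$ and the identity used in (3.22),

$$\frac Q{g_0^s}\ge1+(q-1)\sum_jw_j^2+|W|^2+\sum_{j\ne l}\big(\hat g-2c_{jl}^2\big)w_jw_l-C\delta .\tag{3.25}$$

By (3.20), each of the three middle terms is non-negative.

For an upper bound, take $2N_1$ waves of equal amplitude in the directions $j\phi$ and $\pi/2+j\phi$, $1\le j\le N_1$. Choose $N_1=\lceil\delta^{-1/8}\rceil$ and $\phi=L\delta^{1/4}$, with $L$ a large constant. This pattern has $W=0$ and $\sum w_j^2=1/2N_1$.

The function $\hat g-2c^2$ is Lipschitz in $\theta$ and vanishes at $0$ and $\pi/2$. It is therefore $O(N_1\phi)=O(\delta^{1/8})$ for every pair.

Within one fan, $D(K_+)=D(2)-\frac76\theta^2(1+o(1))$ and $D(2)=O(\delta^{1/2})$. So $|D(K_+)|\ge\theta^2/2$ if $L$ is large, and (3.14) gives $n\le C|j-l|^{-4}$. Between the fans $n=O(\delta)$. The resonant terms thus add $O(1/N_1)$, and

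$$\inf Q/g_0^s\le1+C(1+q)\delta^{1/8}.$$

Combining this with (3.25), every pattern whose $Q$ lies within $\delta^{1/8}$ of the infimum satisfies

$$(q-1)\sum_jw_j^2+|W|^2+\sum_{j\ne l}\big(\hat g-2c_{jl}^2\big)w_jw_l\le C(1+q)\delta^{1/8}.\tag{3.26}$$

Since $N\ge1/\sum w_j^2$, such a pattern contains at least $C^{-1}\delta^{-1/8}$ waves.

If also $|\Gamma_0-1/3|\ge\beta\Delta$, then $q$ is bounded and the right side of (3.26) tends to zero. Consider any weak limit of the angular distributions $(\theta_j,w_j)$. By (3.20), any two directions in its support are parallel or perpendicular. Since $W\to0$, the limit consists of two perpendicular directions of equal weight. Table 1 collects the results.

| Distance of $\Gamma_0$ from $1/3$ | Minimizer of $\mathcal F$ |
|---|---|
| at least $(1+\beta)\Delta$ | squares |
| between $\beta\Delta$ and $(1-\beta)\Delta$ | two narrow perpendicular fans, with $N\ge C^{-1}\delta^{-1/8}$ |
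| less than $\beta\Delta$ | $N\ge C^{-1}\delta^{-1/8}$, arrangement not determined here |

*Table 1. Selected patterns for two deep layers as $\delta\to0$, for any fixed $0<\beta<1/2$.*

In none of these ranges is a hexagonal pattern, or a quasipattern of fixed order, selected.

## 4. Summary and discussion

We have obtained the cubic coefficients of weakly damped Faraday waves in closed form, from the Navier–Stokes equations for both fluids and at arbitrary depths. Streaming saturates the waves. It couples perpendicular waves only weakly, and so selects squares among all patterns. Resonant triads, which govern selection at a free surface, alter the outcome only in a window of width $O(\delta^{1/2})$. The patterns found on entering that window are irregular, and a comparison of regular patterns would miss them.

The saturated amplitude offers a direct test. For squares between deep layers, each wave has

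$$\varepsilon|A_j|^2\simeq\sqrt2\,\varepsilon\,(\mu_1+\mu_2)/Z .$$

This vanishes like the square root of the viscosity, whereas the result of Zhang & Viñals tends to a constant.

Our leading term vanishes when $\rho_2=0$, so the free surface theories still apply to a sufficiently light gas. In that case (3.18) reads $g_0^s\simeq\gamma_I^2/\gamma_b$, where $\gamma_b=2\mu_1/\rho_1$ is the bulk damping. The free surface coefficients are of order $\gamma_b$. We therefore expect a crossover at $\gamma_I\sim\gamma_b$, which we have not calculated. Centimetre waves on water under air lie on the free surface side of it. Two liquids of low viscosity, or a liquid under a dense vapour, are the natural systems in which to test the present theory.

We have not evaluated the $O(\delta)$ corrections. Since $g_0^s\le1/16$ for deep layers, quantitative agreement will require quite small damping. Squares appear in the two-liquid experiments of Kityk et al. (2005), but those fluids are too viscous for a comparison.
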